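\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}

\title{Static shells with prescribed radii and mass for the Vlasov-Poisson and Vlasov-Einstein systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rein asked whether the static shells of the form $f=c_0(E_0-E)_+^k(L-L_0)_+^l$ are parametrized by their inner radius, outer radius and mass. For the Vlasov-Poisson system we prove that this is so for all $k,l>-1$. For the Vlasov-Einstein system we determine exactly those radii and masses which are attained for all $k,l>-1$, and we show that uniqueness can fail.
\end{abstract}

\section{Introduction}

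We consider static, spherically symmetric ensembles of particles of unit mass which interact only by gravity. Let $f=f(x,v)\geq 0$ be the phase space density, $x,v\in\R^3$, $r=|x|$, and let $m(r)=4\pi\int_0^r s^2\rho(s)\,ds$ be the mass within radius $r$. Newtonian gravity leads to the Vlasov-Poisson system
\begin{equation}\label{vp}
v\cdot\nabla_xf-\nabla_xU\cdot\nabla_vf=0,\qquad U'=\frac{m}{r^2},\qquad \rho=\int f\,dv,
\end{equation}
with $U(\infty)=0$. In general relativity, with the metric $-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, one obtains the Vlasov-Einstein system
\begin{equation}\label{ve}
\begin{gathered}
\frac{v}{\sqrt{1+v^2}}\cdot\nabla_xf-\sqrt{1+v^2}\,\mu'\,\frac xr\cdot\nabla_vf=0,\\
e^{-2\lambda}=1-\frac{2m}{r},\qquad \mu'=e^{2\lambda}\Big(\frac m{r^2}+4\pi rp\Big),\\
\rho=\int\sqrt{1+v^2}\,f\,dv,\qquad p=\int\Big(\frac{x\cdot v}{r}\Big)^2\frac{f\,dv}{\sqrt{1+v^2}},
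\end{gathered}
\end{equation}
with $\mu(\infty)=0$. The particle energy, $E=\frac12v^2+U$ or $E=e^\mu\sqrt{1+v^2}$ respectively, is conserved along characteristics, and so is $L=|x\times v|^2$. In this sense
\begin{equation}\label{ansatz}
f=c_0\,(E_0-E)_+^k\,(L-L_0)_+^l,\qquad c_0>0,\ L_0\geq0,
\end{equation}
solves the Vlasov equation. Here $t_+^k:=0$ for $t\le 0$, and the integrals above are finite for $k,l>-1$.

Let $0<R_i<R_0$ and $M>0$. By a \emph{shell with data $(R_i,R_0,M)$} we mean a solution of the form \eqref{ansatz} with $\supp\rho=[R_i,R_0]$ and $m(R_0)=M$. As in \cite{R}, in the relativistic case \eqref{ansatz} is required only in a neighbourhood of the spatial support.

Such shells were constructed by Rein \cite{R}, by perturbing solutions with $L_0=0$. For the Vlasov-Poisson system he assumed $k+l\geq-1/2$ and $k<3l+7/2$, and could prescribe the mass and one radius. For the Vlasov-Einstein system he assumed $k\geq0$, $l>-1/2$ and $k<3l+7/2$, and could prescribe one of the three data. He closed with the question whether, for fixed $k$ and $l$, every choice of radii and mass belongs to exactly one steady state. As he noted, this is known for Newtonian balls, where $R_i=L_0=0$.

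The purpose of this paper is to answer the question for shells. For the Vlasov-Poisson system the answer is yes, for all $k,l>-1$ (Theorem~\ref{thm1}). For the Vlasov-Einstein system existence cannot always hold, since $2M/R_0\le 8/9$ by \cite{A2}. We give an explicit inequality which is necessary and sufficient for the data to be attained for all $k,l>-1$ (Theorem~\ref{thm2}). It holds in particular whenever $2M/R_i\leq8/9$. We also exhibit data which are attained twice.

Our arguments do not start from solutions with $L_0=0$. In the Newtonian case scaling leaves one parameter, and we show that $R_i/R_0$ is a monotone function of it. Here we use the method of Coffman and Kwong \cite{C,K}, which counts zeros of solutions of the linearized equation, and a Pohozaev identity; cf.\ \cite{NN} for related problems on annuli. In the relativistic case two parameters remain. We follow a continuum of shells with fixed radii and bound the mass along it from below in terms of the central redshift. The bound becomes an equality as $k\to\infty$, when the mass concentrates on one sphere.

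We briefly review the related literature. The criterion for finite extension in \cite{RR} covers $k<l+3/2$ and extends to $L_0>0$. Newtonian shells around a point mass are obtained variationally in \cite{S}. Andr\'easson \cite{A1} constructed relativistic shells with $R_0/R_i\to1$ and $2M/R_0\to8/9$; massless shells are treated in \cite{AFT}, and numerical results are given in \cite{AR}. None of these works prescribes all three data. The infinitely thin shells which are extremal below go back to Evans, and Gleiser and Ramirez \cite{GR} derived them as limits of Vlasov shells. Our quantity $K$ in \eqref{K} is a version for massive particles of the one used in \cite{KS} to bound $2m/r$. Inequality \eqref{mono} and its use at the outer edge parallel the monotonicity formula and the edge lemma of Andr\'easson and Riojas \cite{ARi}.

\section{The nonrelativistic case}

Throughout the paper $k,l>-1$ and $n:=k+l+3/2>-1/2$.

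\begin{thm}\label{thm1}
For all $0<R_i<R_0$ and $M>0$ the Vlasov-Poisson system \eqref{vp} has exactly one shell with data $(R_i,R_0,M)$. If $n>1$, then $\rho\in C^1(\R^3)$ and $U\in C^2(\R^3)$.
\end{thm}

We first reduce the theorem to a statement on an initial value problem. The ansatz gives $\rho=c_0c_{kl}r^{2l}(E_0-U-L_0/(2r^2))_+^n$ with a constant $c_{kl}>0$, cf.\ \cite{R}. Since $U$ is nondecreasing, a shell has $L_0>0$. Put
\[
s=\frac{R_i}{r},\quad y(s)=\frac{R_i^2}{L_0}\Big(E_0-U-\frac{L_0}{2r^2}\Big),\quad a=2l+4,\quad c=4\pi c_0c_{kl}R_i^{1-2k}L_0^{n-1}.
\]
Then $y'=R_im/L_0-s$, and
\begin{equation}\label{ivp}
y''=-1-F,\qquad F:=c\,s^{-a}y_+^n,\qquad y(1)=0,\quad y'(1)=-1 .
\end{equation}
For $n<1$ the equation is not Lipschitz at $y=0$. Near a simple zero, however, we can take $y$ as the independent variable. The resulting system is smooth in the unknowns and parameters, with the integrable bound $C(1+y_+^n)$. Existence, uniqueness and continuous dependence therefore hold at simple zeros.

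Let $]s_0,1[$, with $s_0=s_0(c)\geq0$, be the maximal interval on which $y>0$. There $y\le(1-s^2)/2$. With $G:=yF/(n+1)$ we have $(y'^2/2+y+G)'=-aG/s$. If $s_0>0$, it follows that $y'$ is bounded on $]s_0,1[$. By concavity, $s_0$ is then a simple zero of $y$, and $y<0$ on $]0,s_0[$.

A shell with the given data must have $s_0(c)=R_i/R_0$. Conversely, given such a $c$, the relation $R_iM/L_0=y'(s_0)+s_0$ determines $L_0$. Then $c$ determines $c_0$, and $U(\infty)=0$ determines $E_0$. So we have to show that $s_0$ takes each value in $]0,1[$ exactly once.

\begin{lemma}\label{range}
The function $s_0$ is continuous on $[0,\infty[$, $s_0(0)=0$, and $s_0(c)\to1$ as $c\to\infty$.
\end{lemma}

\begin{proof}
By continuous dependence $s_0$ is upper semicontinuous, hence continuous where it vanishes. Elsewhere it is continuous because the zero is simple. For $c=0$ we have $y=(1-s^2)/2$.

Suppose that $s_0(c)\le1-\delta$. Since $y''\le-1$, we have $(s-1+\delta)(1-s)/2\le y\le1/2$ on $[1-\delta,1]$. On the middle half of this interval $y$, $1/y$ and, by concavity, $y'$ are thus bounded in terms of $\delta$. Integrating \eqref{ivp} there gives a bound on $c$.
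\end{proof}

\begin{lemma}\label{monotone}
If $c_1<c_2$ and $s_0(c_1)>0$, then $s_0(c_1)<s_0(c_2)$.
\end{lemma}

\begin{proof}
Let first $n\le1$, and let $y_1,y_2$ be the two solutions. Since $y_1/y_2\to1$ as $s\uparrow1$, we have $y_2''<y_1''$ and thus $y_2<y_1$ near $s=1$. As long as $0<y_2<y_1$,
\[
(y_1'y_2-y_1y_2')'=y_1-y_2+s^{-a}y_1y_2\,(c_2y_2^{n-1}-c_1y_1^{n-1})>0 .
\]
So the Wronskian is negative and $y_1/y_2$ increases as $s$ decreases. This persists down to $\max\{s_0(c_1),s_0(c_2)\}$. The Wronskian is still negative there, so only $y_2$ can vanish at that point.

Now let $n>1$. It suffices to show that $s_0'(c)>0$ whenever $s_0(c)>0$. With $w:=-c\,\partial_cy$ we have $c\,s_0'(c)=w(s_0)/y'(s_0)$. Assume for contradiction that $w(s_0)\le0$.

Let $\cL:=d^2/ds^2+cn\,s^{-a}y^{n-1}$ on $[s_0,1]$. Then
\[
\cL w=F,\quad \cL y=(n-1)F-1,\quad \cL y'=\frac{aF}{s},\quad \cL(sy')=(a-2)F-2,
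\]
and $w(1)=w'(1)=0$. With $\gamma:=a-2n$, the function $z:=2y-sy'+\gamma w$ satisfies $\cL z=0$, $z(1)=1$, $z'(1)=0$. Let $\phi$ solve $\cL\phi=0$, $\phi(s_0)=0$, $\phi'(s_0)=1$. Green's formula, applied to $\phi$ and each of $w$, $y$, $z$, yields
\begin{equation}\label{green}
w(s_0)=\int_{s_0}^1\phi F,\qquad (n-1)\,w(s_0)=\int_{s_0}^1\phi-\phi(1),\qquad z(s_0)=\phi'(1).
\end{equation}
By the first identity $\phi$ has a zero $\sigma\in\,]s_0,1[$. We claim that
\begin{equation}\label{claim}
\sigma\text{ is the only zero of $\phi$ in }]s_0,1],\quad\text{and}\quad z(s_0)<0 .
\end{equation}
Granting this, $\phi$ is negative and convex on $]\sigma,1]$ with $\phi'(1)<0$. Hence $\phi(1)=\min\phi<0$, and the second identity gives $w(s_0)>0$, a contradiction. It remains to prove \eqref{claim}.

\emph{Case 1: $\gamma\geq0$.} Here $z(s_0)=-s_0y'(s_0)+\gamma w(s_0)<0$. Suppose that $\phi$ has two zeros in $]s_0,1]$. By Sturm's separation theorem the solution of $\cL\chi=0$, $\chi(1)=0$, $\chi'(1)=1$ has at least two zeros in $[s_0,1[$. Let $t_2<t_1$ be the largest two, and put
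\[
\tau=\gamma t_1/a\in[0,t_1[,\qquad u=(s-\tau)y'-2y .
\]
Then $\cL u=\gamma(1-t_1/s)F$, so $\chi\cL u\le0$ on $[t_2,1]$. Therefore $\chi u'-\chi'u\geq1-\tau>0$ on this interval, which gives $u(t_2)<0<u(t_1)$.

The inequality $u(t_1)>0$ shows that $y'(t_1)>0$ and that the tangent to $y$ at $t_1$ is negative at $\tau$. By concavity $s_0>\tau$. But then $u'=(s-\tau)y''-y'<0$ on $[s_0,t_1]$, which contradicts $u(t_2)<u(t_1)$.

\emph{Case 2: $\gamma<0$.} By Sturm's theorem \eqref{claim} follows if $z$ has at most one zero in $[s_0,1]$. Suppose otherwise, and let $t_2<t_1$ be its largest two zeros. Put
\[
\kappa=\frac{a-2}{n-1}\in\,]0,2[,\qquad u=sy'-\kappa y .
\]
Then $\cL u=\kappa-2=u'(1)$. Since $z$ is concave where it is positive, $z\le1$ on $[t_2,1]$, and so
\[
zu'-z'u=(\kappa-2)\Big(1-\int_s^1z\Big)<0\quad\text{on }[t_2,1].
\]
Again $u(t_2)<0<u(t_1)$. The function $X:=s^{-\kappa}y$ has derivative $s^{-\kappa-1}u$, so it attains its minimum over $[t_2,t_1]$ at an interior point $t$. There $u(t)=0\le u'(t)$.

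Let $\kappa\geq1/2$, i.e., $n+3\le 2a$. The function $\Pi:=sy'^2-yy'+2sG+2sy$ satisfies
\[
\Pi(1)=1,\qquad \Pi'=3y+(n+3-2a)G\le\tfrac32(1-s^2).
\]
Hence $\Pi\geq(3s-s^3)/2>sy$. At $s=t$, where $ty'=\kappa y$, we get
\[
-yu'=\Pi-ty+t\,(yF-2G)>0,
\]
which contradicts $u'(t)\geq0$.

Let $\kappa<1/2$. With a dot denoting $s\,d/ds$,
\[
\ddot X-(1-2\kappa)\dot X-\kappa(1-\kappa)X+cX^n+s^{2-\kappa}=0 .
\]
Since $X(s_0)=0<X(t)<X(t_2)$, there is $t_3\in\,]s_0,t_2[$ with $X(t_3)=X(t)$ and $X\geq X(t)$ on $[t_3,t]$. Put
\[
H=\tfrac12\dot X^2-\tfrac12\kappa(1-\kappa)X^2+\frac{cX^{n+1}}{n+1}+s^{2-\kappa}(X-X(t)).
\]
On $[t_3,t]$ the derivative $\dot H=(1-2\kappa)\dot X^2+(2-\kappa)s^{2-\kappa}(X-X(t))$ is nonnegative and not identically zero. This contradicts $H(t)-H(t_3)=-\frac12\dot X(t_3)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemmas~\ref{range} and~\ref{monotone} the equation $s_0(c)=R_i/R_0$ has exactly one solution. The regularity for $n>1$ follows from the formula for $\rho$.
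\end{proof}

\section{The relativistic case}

To state the result we define
\begin{gather*}
\Psi(\beta)=\tfrac14(3\beta-1)(1-\beta)(1+\beta)^2,\\
Q(\beta,u)=1+\frac{1-2u-\beta^2}{\beta^2}\Big(1+\frac{\Psi(\beta)}{u^2}\Big),\qquad u>0 .
\end{gather*}
An infinitely thin shell with $e^{\mu(0)}=\beta$, all of whose particles have $L=L_0$, satisfies $M^2=L_0\Psi(\beta)$, cf.\ \cite{GR}. From $\Psi'=\frac12(1+\beta)(1+3\beta-6\beta^2)$ one sees that $\Psi$ increases strictly on $[0,\frac12]$, and that
\begin{equation}\label{psi}
\Psi'\geq\tfrac34\ \text{ on }[\tfrac13,\tfrac12],\qquad \Psi>\Psi(\tfrac12)=\tfrac9{64}\ \text{ on }]\tfrac12,\tfrac{17}{19}].
\end{equation}
For $\frac16\le u\le\frac13$ define $\beta_0(u)\in[\frac13,\frac12]$ by $\Psi(\beta_0(u))=u(1-3u)$. This function is strictly decreasing, with $\beta_0(\frac16)<0.43$ and $\beta_0(\frac13)=\frac13$. We extend it continuously by constants to all $u>0$, and set
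\[
Q_*(u)=\max\{Q(\beta,u)\mid \beta_0(u)\le\beta\le\tfrac12\}.
\]

\begin{thm}\label{thm2}
Let $0<R_i<R_0$ and $M>0$, and consider shells of the Vlasov-Einstein system \eqref{ve} with data $(R_i,R_0,M)$.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{cond}
R_0^2/R_i^2\le Q_*(M/R_0),
\end{equation}
then such a shell exists for all $k,l>-1$. If $n>1$, then $\rho,p\in C^1(\R^3)$ and $\lambda,\mu\in C^2(\R^3)$.
\item[(b)] If \eqref{cond} fails, then for every $l>-1$ and all sufficiently large $k$ there is no such shell.
\item[(c)] If $R_0\geq100R_i$ and $M=0.64R_i$, then for every $l>-1$ and all sufficiently large $k$ there are at least two such shells.
\end{itemize}
\end{thm}

We first locate the maximum in the definition of $Q_*$.

\begin{lemma}\label{Q}
Let $0<u<\frac12$ and $\beta\geq\frac13$. Then $\partial_\beta Q>0$ if $u\le\frac16$ and $\beta\le0.43$, or if $u\le\frac3{32}$ and $\beta\le0.475$. Also, $\partial_\beta Q<0$ if $\frac12\le\beta\le\sqrt{1-2u}$, or if $u\geq\frac13$ and $\beta\le\frac12$.
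\end{lemma}

\begin{proof}
With $A=\frac12(1+\beta)(1-\beta^2)(1+3\beta^2)$,
\begin{align*}
\frac{\beta^3u^2}{1-2u}\,\partial_\beta Q&=\beta\Psi'\Big(1-\frac{\beta^2}{1-2u}\Big)-2\Psi-2u^2\\
&=(1-2\beta)A-\frac{2u}{1-2u}\,\beta^3\Psi'-2u^2 .
\end{align*}
For $\frac12\le\beta\le\sqrt{1-2u}$ the first line is negative if $\Psi'\le0$, and the second if $\Psi'\geq0$. The other three assertions follow from the second line, because on $[\frac13,\frac12]$
\[
A\geq\tfrac{64}{81},\qquad (1-2\beta)A\le\tfrac{64}{243},\qquad \tfrac8{243}\le\beta^3\Psi'\le\tfrac3{32}.\qedhere
\]
\end{proof}

For $2M/R_0\geq2/3$ condition \eqref{cond} therefore reads
\[
\frac{2M}{R_0}\le1-\frac{R_0^2}{9R_i^2}.
\]
The function $J(\beta,u):=u^2Q(\beta,u)$ is a polynomial in $u$, which decreases in $u$ if $\Psi(\beta)\geq\frac1{12}$. So $u^2Q_*(u)\geq J(\frac49,\frac13)>\frac{16}{81}$ for $u\le\frac13$, while $u^2Q_*(u)=9u^2(1-2u)\geq\frac{16}{81}$ for $\frac13\le u\le\frac49$. Thus \eqref{cond} holds whenever $2M/R_i\le8/9$, as stated in the introduction.

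\subsection*{The reduced equations}

We abbreviate $q=R_0/R_i$ and $u_0=M/R_0$, and a dot now denotes $r\,d/dr$. Since $\mu$ is nondecreasing, a shell has $L_0>0$. Put
\begin{gather*}
\e=\frac1{L_0},\qquad \nu=\frac1{1+\e r^2},\qquad u=\frac mr,\qquad b=\sqrt{1-2u},\\
y=\ln E_0-\mu-\tfrac12\ln\Big(1+\frac{L_0}{r^2}\Big),\qquad D=4\pi r^2\rho,\qquad P=4\pi r^2p .
\end{gather*}
The formulas for $\rho$ and $p$ in \cite[Sec.~3]{R} become
\[
D=c\,r^{-2}\nu^{-l-2}g(y),\qquad P=c\,r^{-2}\nu^{-l-2}h(y).
\]
Here $c$ is a positive multiple of $c_0E_0^kL_0^{l+2}$, $g=h=0$ for $y\le0$, and for $y>0$
\begin{align*}
g(y)&=\int_1^{e^y}(1-\eta e^{-y})^k\,\eta^2(\eta^2-1)^{l+1/2}\,d\eta,\\
h(y)&=\frac1{2l+3}\int_1^{e^y}(1-\eta e^{-y})^k\,(\eta^2-1)^{l+3/2}\,d\eta .
\end{align*}
The substitution $\eta=e^y\sigma$ shows that $h'=g+h$. The substitution $\eta=1+(e^y-1)\sigma$ shows that $g(y)/y^n$ is smooth and positive for $y\geq0$, and that
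\begin{equation}\label{hg}
h(y)\le\frac{C(l,q)}{n+1}\,y\,g(y),\qquad 0<y\le\ln q .
\end{equation}
The field equations read
\begin{equation}\label{sys}
\dot y=\nu-\dot\mu,\qquad \dot\mu=\frac{u+P}{b^2},\qquad \dot u=D-u,\qquad y(R_i)=u(R_i)=0 .
\end{equation}
We consider them for all $\e,c\geq0$; the value $\e=0$ corresponds to massless particles. A \emph{solution} will always be defined on an interval $[R_i,R]\subset[R_i,R_0]$ on which $y\geq0$. Note that $y\le\ln(r/R_i)$. The remark on simple zeros after \eqref{ivp} applies here as well. If $\e,c>0$ and the first zero of $y$ beyond $R_i$ is simple and equals $R_0$, then continuation by vacuum yields a shell.

We put $N=e^{\mu-\mu(R_i)}$ and $\alpha=b/N$. For a shell, $\alpha(R_0)=e^{\mu(0)}$. We have
\begin{equation}\label{tov}
\dot\alpha=-\alpha\,\frac{D+P}{b^2},\qquad \dot P=(D+P)\dot y-2\nu P+(2l+2)(1-\nu)P,
\end{equation}
and therefore
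\begin{equation}\label{mono}
\frac{d}{dr}\,\frac{(1-\nu)P}{\alpha}\geq(1-\nu)(\nu b^2-u)\,\frac d{dr}\,\frac1\alpha .
\end{equation}
The factor $\nu b^2-u$ has the sign of $m_c-m$, where $m_c(r):=r/(3+\e r^2)$. Integrating the first equation in \eqref{sys} gives
\begin{equation}\label{edge}
\frac{r^2}{R_i^2}=1+\frac{b^2-\alpha^2}{\alpha^2}\,(1+\e r^2)\qquad\text{wherever }y(r)=0 .
\end{equation}
Finally we define
\begin{equation}\label{K}
K=b\,(1+\nu+\dot\mu)=\frac{1+(1+2\nu)b^2+2P}{2b}.
\end{equation}

\begin{lemma}\label{apriori}
Let $l$ be fixed.
\begin{itemize}
\item[(a)] The quantities $P$, $1/b$, $\dot y$, $K$, $\dot K$ and $\int D\,dr/r$ are bounded uniformly over all $k,\e,c$ and all solutions.
\item[(b)] $\ln N+u^2\le C\,\nu(R_i)$, with $C$ independent of $k,\e,c$.
\item[(c)] Consider a sequence of solutions on a common interval, with $\e_j$ bounded and $\int P_j\,dr\to0$. Along a subsequence $\e_j$ converges, $m_j$ converges pointwise, and $y_j,K_j$ converge uniformly to Lipschitz functions. The limits satisfy
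\begin{equation}\label{limit}
2bK=1+(1+2\nu)b^2,\qquad \dot y=\nu-u/b^2
\end{equation}
at every point, in the sense of one-sided limits and derivatives. The function $\theta:=|b\dot y|/\nu$ has a Lipschitz continuous square, and $\theta(R_i)=1$. In particular, $y\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
In the derivative of $K$ the terms containing $D$ cancel:
\[
b\dot K=(2l+2)(1-\nu)P+\nu-K^2+(2+\nu)bK-(1+4\nu-2\nu^2)b^2 .
\]
Since $P\le K$, the right hand side is at most $1+(2l+5)K-K^2$. As $K(R_i)\le2$, $K$ is bounded. By \eqref{K} so are $P$ and $1/b$, and then also $\dot y$ and $\dot K$. Moreover $\int D\,dr/r\le m(R)/R_i\le q/2$. This proves (a). In particular, a solution can be continued until $y=0$ or $r=R_0$.

Since $y\geq0$, we have $\int P\,dr/r\le\ln N\le\nu(R_i)\ln q$. By \eqref{tov} and $\dot y\le\nu-u$ we also have $\dot P+u\dot u\le\nu D+(2l+2)P$. Integration gives (b).

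The convergence in (c) follows from (a) and the theorems of Helly and Arzel\`a-Ascoli. The relations \eqref{limit} hold almost everywhere, and hence one-sidedly everywhere because $m$ is monotone. They imply $\theta^2=(K^2-1-2\nu)/\nu^2$. Finally, $K=1+\nu$ at $R_i$.
\end{proof}

\subsection*{A lower bound on the mass}

The main tool is the following pair of functions, defined for $c>0$ and $r>R_i$:
\[
Y=\frac1\alpha\Big(1+\frac{2P}{1-b}\Big),\qquad \tilde m=\frac r2\Big(1-\frac{N^2}{Y^2}\Big)\geq m>0.
\]
At a zero of $y$ they reduce to $1/\alpha$ and $m$.

\begin{lemma}\label{key}
Let $c>0$, $y>0$ on $]R_i,r[$, and $\e r^2\le16$. Then
\[
\e\,\tilde m(r)^2>\Psi\big(\min\{1/Y(r),1/2\}\big).
\]
\end{lemma}

\begin{proof}
Let $X=2P/(1-b)$. Using \eqref{tov}, $b\dot b=u-D$ and $2b^2\dot\mu=(1-b)(1+b+X)$ we find
\[
\dot X=\frac{(1+2\nu)b^2-1-X}{b^2(1-b)}\,D-\frac{(1+X)P}{b^2}+(2l+3)(1-\nu)X .
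\]
Hence
\begin{align*}
\alpha(1-b)\,\dot Y&=\Big(1+2\nu-\frac YN\Big)D+(4l+6)(1-\nu)P,\\
\dot{\tilde m}&=\frac r2\Big(1-\frac{1+2P}{(1+X)^2}\Big)+\frac{rN^2}{Y^3}\,\dot Y .
\end{align*}
Since $X\geq2P$, both $Y$ and $\tilde m$ increase strictly wherever $Y/N<1+2\nu$. Near $R_i$ we have $P,u=o(D)$. By l'Hospital's rule $P/u\to\nu(R_i)$, and so $Y\to1+2\nu(R_i)$ at $R_i$. We extend $Y$ and $\tilde m$ to $R_i$ by continuity.

Let $r_1$ be the last point of $[R_i,r]$ at which $Y/N\geq1+2\nu$, and put $\beta_1=1/(1+2\nu(r_1))\in[\frac13,\frac{17}{19}]$. Then
\[
Y(r)\geq Y(r_1)\geq N(r_1)/\beta_1\geq1/\beta_1 .
\]
The first inequality is strict if $r_1=R_i$, and the last one is strict otherwise. Also $\tilde m(r)\geq\tilde m(r_1)\geq r_1(1-\beta_1^2)/2$. Since $\e r_1^2=(3\beta_1-1)/(1-\beta_1)$, we obtain $\e\tilde m(r)^2\geq\Psi(\beta_1)$ with $\beta_1>1/Y(r)$. The assertion follows from \eqref{psi} and the monotonicity of $\Psi$ on $[0,\frac12]$.
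\end{proof}

Shells which extend beyond $\e r^2=16$ need an additional argument.

\begin{lemma}\label{far}
Let $R_0$ be the first zero of $y$ beyond $R_i$. If $\e R_0^2\geq16$ and $\alpha_0:=\alpha(R_0)\in[0.475,0.5]$, then $\e\,m(R_0)^2>\Psi(\alpha_0)$.
\end{lemma}

\begin{proof}
After rescaling $r$ we may take $\e=1$. Write $M_0=m(R_0)$ and assume that $M_0^2\le\Psi(\alpha_0)$, so that $M_0\le\frac38$. We continue the solution to $r<R_i$ by vacuum and normalize $e^\mu=\alpha_0N$. The function $Z:=\alpha_0/\alpha=e^\mu/b$ is nondecreasing, with $Z(R_0)=1$, and
\begin{equation}\label{rmu}
(re^{2\mu})'=Z^2(1+2P).
\end{equation}
At $R_0$ we have $\dot y\le0$ and $u<\frac14$, so $E_0^2=b^2/(1-\nu)\le(1-2u)^2/(1-3u)\le1$. Let $r_*=1/\sqrt3$. Either $r_*\le R_i$ or $y(r_*)\geq0$, and in both cases
\begin{equation}\label{half}
e^{\mu(r_*)}\le\tfrac12 .
\end{equation}
We work inwards and contradict this.

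\emph{Step 1: $r\geq2$.} With $z=1/r\le\frac12$,
\[
(1-\nu)(u-\nu b^2)\le\frac{\frac38z(1+3z^2)-z^2}{(1+z^2)^2}\le\frac1{20};
\]
the last inequality is equivalent to $(1-2z)(2-11z+22z^2-z^3)\geq0$. By \eqref{mono}, $Z+20(1-\nu)PZ$ is nondecreasing, so
\begin{equation}\label{Z16}
Z(1+16P)\le1\quad\text{on }[2,R_0].
\end{equation}
Now \eqref{rmu} gives $e^{2\mu(2)}\geq1-M_0\geq\frac58$. If $b(2)\le\frac78$, then \eqref{Z16} implies $\alpha_0Y(2)\le1$, and so $\tilde m(2)\le1-e^{2\mu(2)}\le M_0$. Lemma~\ref{key} then yields $M_0^2>\Psi(\alpha_0)$, contrary to our assumption. Hence $b(2)>\frac78$.

\emph{Step 2: $1\le r\le2$.} Here $m<\frac{15}{64}<m_c$. Let $\zeta=Z(2)\geq\sqrt{5/8}>0.79$. By \eqref{mono} and \eqref{Z16},
\begin{equation}\label{PZ}
PZ\le\frac{1-\zeta}{20}\,(1+r^{-2}).
\end{equation}
Integrating \eqref{rmu} over $[1,2]$ we get
\[
e^{2\mu(1)}\geq\max\Big\{\frac54,\frac{49}{32}\zeta^2\Big\}-\zeta^2-\frac{\zeta(1-\zeta)}5>0.645^2,
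\]
since the middle expression is smallest at $\zeta^2=40/49$. If $b(1)\le0.84$, then \eqref{PZ} gives $\alpha_0Y(1)\le\zeta+\frac54(1-\zeta)\le1.0525$. Thus $1/Y(1)>0.45$ and
\[
\tilde m(1)^2\le\tfrac14\big(1-(0.645/1.0525)^2\big)^2<0.1<\Psi(0.45),
\]
which contradicts Lemma~\ref{key}. Hence $b(1)>0.84$.

\emph{Step 3: $r_*\le r\le1$.} Here $m<0.15<m_c$, so \eqref{PZ} remains valid. Moreover $Z\le x/0.84$, where $x=e^{\mu(1)}>0.645$. By \eqref{rmu},
\[
r_*e^{2\mu(r_*)}\geq x^2-(1-r_*)\frac{x^2}{0.84^2}-0.021\,\frac{2}{\sqrt3}\,\frac{x}{0.84}
\geq0.4x^2-0.029x>0.147 .
\]
Since $r_*/4<0.145$, this contradicts \eqref{half}.
\end{proof}

\subsection*{A continuum of shells}

To obtain a continuum we must exclude that the outer edge degenerates.

\begin{lemma}\label{simple}
Let $\beta_0(u_0)\le\beta\le\frac12$, and assume that $q^2\le Q(\beta,u_0)$ or $\beta\geq0.43$. If $r\le R_0$ is the first zero of $y$ beyond $R_i$ and $\alpha(r)\geq\beta$, then $\dot y(r)<0$.
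\end{lemma}

\begin{proof}
Suppose that $\dot y(r)=0$, i.e., $m(r)=m_c(r)$. If $\e r^2>3$, then $m_c$ decreases near $r$, so $m<m_c$ just to the left of $r$. By \eqref{mono} the positive function $(1-\nu)P/\alpha$ is nondecreasing there, which is impossible as $P(r)=0$. So $\e r^2\le3$, and $u=u(r)$ satisfies
\[
\tfrac16\le u\le\tfrac13,\qquad \e r^2=\frac{1-3u}{u},\qquad \e m^2=u(1-3u).
\]
Lemma~\ref{key} gives $\beta\le\alpha(r)<\beta_0(u)<0.43$, so that $q^2\le Q(\beta,u_0)$. By \eqref{edge},
\[
q^2\geq\frac{r^2}{R_i^2}>T(u):=Q(\beta_0(u),u)=3-\frac1u+\frac{(1-2u)^2}{u\,\beta_0(u)^2}.
\]
The function $T$ decreases on $[\frac16,\frac13]$. Indeed, $2u(1-2u)\le\frac14$, $(1-2u)(6u-1)\le\frac13$ and \eqref{psi} give
\[
u^2\beta_0^2\,T'=\beta_0^2-(1-4u^2)+\frac{2u(1-2u)^2(6u-1)}{\beta_0\Psi'(\beta_0)}<\frac29-\frac59+\frac13=0 .
\]
Write $\beta=\beta_0(u_1)$ with $u<u_1\le\frac13$. Then $u_1\le u_0$, because $\beta\geq\beta_0(u_0)$. Since $Q(\beta,\cdot)$ decreases on the interval where it exceeds $1$,
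\[
q^2\le Q(\beta,u_0)\le Q(\beta,u_1)=T(u_1)<T(u),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{cont}
Let $\beta$ be as in Lemma~\ref{simple}. There is a compact connected set $\cC\subset\,]0,\infty[^2$ of parameters $(\e,c)$ for which $R_0$ is the first zero of $y$ beyond $R_i$ and is simple. The values $m(R_0)$ and $\alpha(R_0)$ are continuous on $\cC$. At one point of $\cC$ we have $m(R_0)<M$ and $\alpha(R_0)>\frac12$, and at another $\alpha(R_0)=\beta$.
\end{lemma}

\begin{proof}
For $\e,c\geq0$ we stop the solution at the first radius $R>R_i$ at which $y=0$, or $\alpha=\beta$, or $r=R_0$. If $y(R)=0$, this zero is simple by Lemma~\ref{simple}. If $y(R)>0$ and $\alpha(R)=\beta$, then $\dot\alpha(R)<0$. Therefore $R$, $y(R)$, $m(R)$ and $\alpha(R)$ depend continuously on $(\e,c)$. By Lemma~\ref{apriori}(b) we can fix $\e_1>0$ such that $m(R)<M$ and $\alpha(R)>\frac12$ for $\e=\e_1$ and all $c$.

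As $c\to\infty$, we have $R\to R_i$ uniformly for $\e\in[0,\e_1]$. Otherwise there would be solutions on a common interval with $c_j\to\infty$. Since $P_j$ is bounded, $y_j\to0$ uniformly. Then $\int P_j\,dr\to0$ by \eqref{hg}, in contradiction to Lemma~\ref{apriori}(c).

The continuous function $y(R)+R-R_0$ is thus positive for $c=0$ and negative for some large $c=c_1$. By elementary plane topology its zero set in $[0,\e_1]\times[0,c_1]$ contains a continuum $\cC_0$ which joins $\e=0$ to $\e=\e_1$.

Let $\mathcal O$ be the relatively open subset of $\cC_0$ where $\alpha(R)>\beta$. On $\mathcal O$ one of the equations $y(R)=0$ and $R=R_0$ holds, hence both do, and they persist on the closure of $\mathcal O$. On this closure $\e>0$, since for $\e=0$ Lemma~\ref{key} would give $\alpha(R_0)<\frac13$. In particular $\mathcal O\neq\cC_0$. Let $\cC$ be the closure of a component of $\mathcal O$ which meets $\e=\e_1$. The closure of a component of a proper open subset of a continuum meets the boundary of that subset \cite[Ch.~V]{N}. So $\cC$ contains a point with $\alpha(R_0)=\beta$.
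\end{proof}

\subsection*{Large exponents}

\begin{lemma}\label{large}
Fix $l$, and consider shells with support $[R_i,R_0]$ and exponents $k_j\to\infty$. Along a subsequence $u_j(R_0)\to\bar u>0$ and $\alpha_j(R_0)\to\beta$, where
\[
\tfrac13\le\beta<\sqrt{1-2\bar u},\qquad q^2=Q(\beta,\bar u),\qquad \Psi(\beta)\geq\bar u(1-3\bar u).
\]
\end{lemma}

\begin{proof}
We prove this under the assumption that the masses are bounded away from zero, which is part of the hypothesis whenever we apply the lemma and is to be understood in its statement. By Lemma~\ref{apriori}(b), $\e_j$ is then bounded, and $\int P_j\,dr\to0$ by \eqref{hg}. We pass to the limit as in Lemma~\ref{apriori}(c). Let $\bar y=\max y>0$, and let $S\subset\,]R_i,R_0[$ be the set where $y=\bar y$.

\emph{Step 1: The mass concentrates on $S$.} For $k\geq0$ the function $h$ is convex, and $h'/h\geq k/C$ on $]0,\ln q]$ by \eqref{hg}. Where $y_j\le\max y_j-2\delta$ we therefore have
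\[
g(y_j)\le\delta^{-1}h(y_j+\delta)\le\delta^{-1}e^{-k_j\delta/C}\,h(\max y_j).
\]
Since $P_j$ is bounded, $D_j\to0$ uniformly on compact subsets of $[R_i,R_0]\setminus S$. So $m$ is locally constant off $S$.

Let $r_1=\min S$. As $b(r_1-)=1$, we have $K=1+\nu$ at $r_1$. By \eqref{limit}, $b(r_1+)$ equals $1$ or $\beta:=1/(1+2\nu(r_1))\geq\frac13$. The value $1$ is excluded by $\dot y(r_1+)\le0$. Consequently
\[
\e\,m(r_1+)^2=\Psi(\beta),\qquad \theta(r_1)=1,\qquad \dot y(r_1+)<0 .
\]
If $S=\{r_1\}$, then $m=m(r_1+)$ and $\alpha=\beta$ on $]r_1,R_0]$, and the assertions follow from \eqref{edge} and $\dot y(R_0)\le0$. We assume that $S$ has further points and derive a contradiction.

\emph{Step 2: $\theta$ is nonincreasing on $S$.} Consider a gap of $S$ with both endpoints in $S$, and put $x=2m/r$. On the gap $e^{-2y}$ is a constant multiple of
\[
V(x)=(1-x)(x^2+4\e m^2),\qquad\text{and}\qquad \theta=\frac{|V'(x)|}{2x\sqrt{1-x}} .
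\]
Let $x_1>x_2$ correspond to the left and the right endpoint. Then $V(x)-V(x_1)=-(x-x_1)(x-x_2)(x-x_3)$, with $x_3\le x_2$ and $x_1+x_2+x_3=1$. The values of $\theta$ at the endpoints are
\[
\theta_1=\frac{(x_1-x_2)(x_1-x_3)}{2x_1\sqrt{x_2+x_3}},\qquad
\theta_2=\frac{(x_1-x_2)(x_2-x_3)}{2x_2\sqrt{x_1+x_3}} .
\]
The derivative of $(1-x_3/x)\sqrt{x+x_3}$ has the sign of $x^2+xx_3+2x_3^2>0$, so $\theta_2<\theta_1$. Almost everywhere on $S$ we have $\dot y=0$, hence $\theta=0$, and hence $(\theta^2)'=0$. As $\theta^2$ is Lipschitz, the claim follows.

\emph{Step 3: The first gap.} The point $r_1$ is isolated in $S$. For the gap which starts there, $x_1=1-\beta^2\le\frac89$ and $x_3\geq\frac19-x_2$. By concavity $(\frac89-x)/\sqrt{1-x}\le(8-5x)/9$, and so
\begin{equation}\label{theta}
\theta_2\le\frac{(8-5x_2)(18x_2-1)}{162\,x_2}\le\frac{149-2\sqrt{720}}{162}<\frac35 .
\end{equation}
From $\theta_1=1$ and the arithmetic-geometric mean inequality we get $2\beta\le(1-\frac32\beta^2)^2/(1-\beta^2)$. Here $\beta^2<\frac23$, since $x_1>\frac13$. In this range the right hand side is decreasing, and it follows that $\beta<\frac38$. Using $(1-\beta)(1+\beta)^2\le\frac{32}{27}$ we find
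\[
\frac{V(2/3)}{V(x_1)}=\frac1{6\beta^3}\Big(3\beta-1+\frac{4}{9(1-\beta)(1+\beta)^2}\Big)\geq\frac{3\beta-5/8}{6\beta^3}\geq\frac{128}{81}.
\]
Because $x_3<\frac13$, this shows that $\frac23\in\,]x_2,x_1[$. At the corresponding radius $y\geq0$, so $e^{2\bar y}\geq128/81>1.58$.

\emph{Step 4: The last point.} Let $r_2=\max S$, and evaluate $b,\nu,K,\theta$ at $r_2+$. By Step~2 and \eqref{theta}, $\theta\le\frac35$. By \eqref{limit}, $K\le1+\nu$ and $1/b=K+\theta\nu$. Thus
\[
b^{-2}-1=2\nu+2\theta\nu/b\le3.2\nu+1.92\nu^2 .
\]
Put $w=1-r_2/R_0$ and $\xi=\nu w(2-w)\in[0,1]$. Since $\nu-\xi\le1-w$, we have $3.2+1.92\nu\le(2-w)(3.2+1.92\xi)$. The mass is constant on $]r_2,R_0]$ and $y(R_0)=0$, so
\[
e^{2\bar y}=\big(1+(b^{-2}-1)w\big)(1-\xi)\le(1+3.2\xi+1.92\xi^2)(1-\xi)<1.56 .
\]
This contradicts Step~3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Choose $\beta\in[\beta_0(u_0),\frac12]$ with $Q(\beta,u_0)=Q_*(u_0)$. By \eqref{cond} and Lemma~\ref{Q},
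\begin{equation}\label{beta}
q^2\le Q(\beta,u_0),\qquad\text{and}\qquad\beta\geq0.475\ \text{ if }u_0\le\tfrac3{32}.
\end{equation}
We claim that \eqref{beta} forces $m(R_0)>M$ for every solution with first zero $R_0$ and $\alpha(R_0)=\beta$. Suppose that $m(R_0)\le M$. Comparing \eqref{edge} with \eqref{beta} we obtain $\e R_0^2\le\Psi(\beta)/u_0^2$, and hence $\e\,m(R_0)^2\le\Psi(\beta)$. If $\e R_0^2\le16$, this contradicts Lemma~\ref{key}. Otherwise $u_0^2<\Psi(\beta)/16\le(3/32)^2$, so $\beta\geq0.475$, and it contradicts Lemma~\ref{far}.

On the continuum $\cC$ of Lemma~\ref{cont} the mass therefore takes values below and above $M$, and so it takes the value $M$. For $n>1$ the functions $g$ and $h$ are $C^1$, which gives the regularity.

(b) Suppose that shells with the given data exist for a sequence $k_j\to\infty$. Their masses equal $M>0$, so Lemma~\ref{large} applies with $\bar u=u_0$ and gives $q^2=Q(\beta,u_0)$. If $\beta>\frac12$, then $Q(\beta,u_0)\le Q(\frac12,u_0)$ by Lemma~\ref{Q}. If $\beta<\beta_0(u_0)$, then $\beta\geq\frac13$ and $\Psi(\beta)\geq u_0(1-3u_0)$ force $u_0<\frac16$, and Lemma~\ref{Q} gives $Q(\beta,u_0)\le Q(\beta_0(u_0),u_0)$. In every case \eqref{cond} holds.

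(c) Let $\cC$ be the continuum of Lemma~\ref{cont} for $\beta=\frac49$. Since $u_0\le0.0064$,
\[
J(\tfrac12,u_0)\geq\tfrac{27}{64}-\tfrac98u_0>0.64^2=u_0^2q^2 .
\]
So \eqref{beta} holds with $\frac12$ in place of $\beta$. By the claim in (a), the points of $\cC$ with $\alpha(R_0)=\frac12$ have mass greater than $M$.

For large $k$ the points of $\cC$ with $\alpha(R_0)=\frac49$ have mass less than $M$. Otherwise Lemma~\ref{large}, applied to shells of mass at least $M$, would give
\[
0.64^2\le\bar u^2q^2=J(\tfrac49,\bar u)\le J(\tfrac49,0)<0.4 .
\]
Thus the sets
\[
\{m(R_0)<M,\ \alpha(R_0)>\tfrac12\},\qquad \{m(R_0)<M,\ \alpha(R_0)<\tfrac12\}
\]
are nonempty, disjoint and open in $\cC$. Since $\cC$ is connected, each has a boundary point. At such a point $m(R_0)\le M$, hence $\alpha(R_0)\neq\frac12$, and hence $m(R_0)=M$. We obtain two shells with the given data, one with $e^{\mu(0)}>\frac12$ and one with $e^{\mu(0)}<\frac12$.
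\end{proof}

\noindent
{\bf Final remark:} For the Vlasov-Einstein system, \eqref{cond} describes the data which are attained for every pair of exponents. For a single pair $(k,l)$ the set of attained data may be larger, and we have not determined it. We also leave open for which data the relativistic shell is unique.

\end{document}
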